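# Invariant Densities of All Ranks on Non-degenerate Supersurfaces in an Odd Symplectic Superspace

Claude

*Autonomous unpublished manuscript*

*We solve the local congruence problem for non-degenerate supersurfaces in a flat odd symplectic superspace and find all their invariant densities, with no restriction on rank or weight. In codimension (1.1) the odd invariant semidensity and the induced symplectic structure determine the supersurface. In higher codimension there are no local invariants. For arbitrary volume forms we list all invariant densities in higher codimension, and in codimension (1.1) we reduce them to two independent fields on the supersurface.*

&nbsp;

Let $E^{n.n}$ be an odd symplectic superspace with a volume form $d\mathbf v=\rho\,Dz$. Let $M^{m.m}\subset E$ be a supersurface on which the symplectic form stays non-degenerate, and put $k=n-m$. We assume $m,k\ge1$. This paper asks which densities on $M$ can be built from these data. The *rank* of a density is the highest order of derivatives of the parametrization that it contains. Densities of weight 1 are the integrands of integral invariants.

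For an even symplectic structure the Poincaré–Cartan invariants answer the question. The odd case was first studied by Khudaverdian and Mkrtchian [2]. They treated ranks 1 and 2 and found an odd semidensity in codimension $(1.1)$. It is the only invariant of these ranks, at least when the superspace is *flat*, that is, when $\rho=1$ in some Darboux coordinates.

In [1] Khudaverdian proved the invariance of a divergence-like operator on odd normal pairs. With it he gave a geometric construction of this semidensity, analogous to that of mean curvature. In [3,4] he recognized the semidensity as a pull-back of $\sqrt{d\mathbf v}$. He also constructed two densities of weight 1 in codimension $(1.1)$, both of which vanish in the flat case. A description by connections is given in [6]. To our knowledge, neither higher ranks nor higher codimensions have been classified. In particular it remained open whether a flat superspace has integral invariants of high rank.

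We show that only two fields matter. In Darboux coordinates in which $M$ is given by $y=\eta=0$, they are

$$
A=\frac{\partial\sqrt\rho}{\partial\eta}\Big|_M\quad(\text{for }k=1),\qquad\qquad \mu=\frac{\Delta\sqrt\rho}{\sqrt\rho}\Big|_M. \tag{1.1}
$$

The first is the semidensity of [1,2], up to a factor. The second is the restriction of the odd scalar studied in [4,7,8]. The complete list of invariant densities is the following, with $a,b\in\mathbb R$ and integers $j,d\ge0$.

| | flat volume forms | arbitrary volume forms |
|---|---|---|
| $k\ge2,\ m\ge2$ | $a$ | $a+b\mu$ |
| $k\ge2,\ m=1$ | $a$ | $(a+b\mu)(\partial_\theta\mu)^j$ |
| $k=1,\ m\ge2$ | $a$ and $bA$ | intrinsic invariants of $(M,A,\mu)$ |
| $k=1,\ m=1$ | $a\,A\,\partial_xA\cdots\partial_x^{d-1}A$ | intrinsic invariants of $(M,A,\mu)$ |

Thus, for $n\ge3$, the semidensity of [1] is up to a factor the only non-constant invariant density in a flat superspace, in all ranks and all codimensions. For $n=2$ uniqueness fails, and there is one infinite series. A non-zero invariant density of weight 1 exists only in codimension $(1.1)$, and only for non-flat volume forms.

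The list is derived from congruence theorems. We prove these by Moser's method [11], which Schwarz [5] and Khudaverdian [3,4] applied to volume forms on odd symplectic superspaces. The new point is that the deformation has to fix $M$, and the obstruction to this can be computed exactly.

Section 2 fixes the definitions, and Section 3 computes the obstruction. In Section 4 we prove the congruence theorem for a flat superspace, and in Section 5 we obtain the first column of the table. Section 6 treats arbitrary volume forms.

## Section 2. Semidensities and invariant densities.

All objects are smooth and have coefficients in an arbitrary finite-dimensional real Grassmann algebra $\Lambda$. Derivatives are left derivatives. The body $f^\flat$ of a function is obtained by setting all odd coordinates and all generators of $\Lambda$ to zero. We work with germs at a point $p$ of the underlying manifold of $M$, taken as the origin. The underlying manifolds of $E$ and $M$ are oriented, and coordinates and transformations respect these orientations unless we say otherwise.

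In Darboux coordinates $(x^i,\theta_i)$ on $E$, and for an odd function $Q$, put

$$
\Delta=\sum_i\frac{\partial^2}{\partial x^i\partial\theta_i},\qquad
X_Q=\sum_i\Big(\frac{\partial Q}{\partial\theta_i}\frac{\partial}{\partial x^i}-\frac{\partial Q}{\partial x^i}\frac{\partial}{\partial\theta_i}\Big).
$$

The Hamiltonian field $X_Q$ is even, and $X_QR=-X_RQ$ for odd $R$. We identify a density with its coefficient in the given coordinates. We use three facts from [4] (see also [5,9]).

1. The Berezinian of a canonical transformation has positive body. The operator $\Delta$ on semidensities does not depend on the Darboux coordinates, and $\Delta^2=0$.
2. The Lie derivative of a semidensity along $X_Q$ is
$$
\mathcal L_Qs=X_Qs+(\Delta Q)s=\Delta(Qs)+Q\Delta s. \tag{2.1}
$$
3. Locally, a closed semidensity ($\Delta s=0$) has the form $\Delta w+c\,\theta_1\cdots\theta_n$ with $c\in\Lambda$. It is exact if and only if $c=0$.

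A volume form is described by the even semidensity $s=\sqrt{d\mathbf v}$ with $s^\flat>0$. We call such semidensities *positive*. The quotient $\nu=\Delta s/s$ is an odd function, and (2.1) gives

$$
\mathcal L_Qs=(\Delta-\nu)(Qs),\qquad(\Delta-\nu)^2=-\mathcal L_\nu. \tag{2.2}
$$

Let $I$ be the ideal of functions vanishing on $M$. Darboux coordinates $(\zeta;y^a,\eta_a)$, $a=1,\dots,k$, are *adapted* if $M=\{y=\eta=0\}$. Here $\zeta=(x^i,\theta_i)$, $i=1,\dots,m$.

Any Darboux coordinates $\zeta$ on $M$ extend to adapted ones, by the usual relative version of the Darboux theorem [12]. Indeed, extend $\zeta$ to coordinates in which $M=\{y=\eta=0\}$ and $\partial_y,\partial_\eta$ form a standard frame of the symplectic normal bundle. The symplectic form then differs from the standard one by a closed form with coefficients in $I$. The radial homotopy in $(y,\eta)$ gives a primitive with coefficients in $I^2$, and Moser's method removes the difference without moving the points of $M$.

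In adapted coordinates $\Delta=\Delta_M+\Delta_\perp$, where $\Delta_M$ acts on $\zeta$ and $\Delta_\perp$ acts on $(y,\eta)$.

**Definition.** An *invariant density of weight* $\sigma$, for given $m$ and $k$, is a rule $\Phi$ that assigns to each triple $(E,d\mathbf v,M)$ a density of weight $\sigma$ on $M$ and has the following properties.

- (I1) It commutes with restriction to open sets and with isomorphisms of triples.
- (I2) It commutes with homomorphisms $\Lambda\to\Lambda'$.
- (I3) If $s$ depends smoothly on real parameters in a fixed adapted chart, then so does $\Phi(s)$.

If the rule is given only for flat volume forms, we call it a *flat invariant density*.

No bound on the rank is imposed. A density of finite rank in the sense of [1,2], invariant under local canonical transformations preserving $Dz$, is a flat invariant density. For such a density (I3) holds because the flat coordinates constructed after Lemma 1 depend smoothly on parameters.

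**Lemma 1.** *Let positive semidensities $s_0,s_1$ have the same function $\nu$. Suppose that*

$$
s_1-s_0=(\Delta-\nu)u,
$$

*where $u$ is odd and $X_u^\flat(p)=0$. Then $\varphi^*s_1=s_0$ for a canonical transformation $\varphi$ near $p$. If $u\in I^2$, then $\varphi$ can be chosen identical on $M$.*

*Proof.* The semidensities $s_t=(1-t)s_0+ts_1$ are positive and satisfy $\Delta s_t=\nu s_t$. Put $Q_t=-u/s_t$. By (2.2), $\dot s_t+\mathcal L_{Q_t}s_t=0$. The body of $X_{Q_t}$ vanishes at $p$, so its flow $\varphi_t$ exists near $p$ for $0\le t\le1$, and $\varphi_t^*s_t=s_0$. If $u\in I^2$, the coefficients of $X_{Q_t}$ lie in $I$. ∎

In particular we recover a fact from [4,5]: *$d\mathbf v$ is locally flat if and only if $s$ is locally exact.* Indeed, $1=\Delta(x^1\theta_1)$ is exact. Conversely, if $s$ is exact, write $s-1=\Delta u$ with $u$ odd. Subtract from $u$ a real linear combination of the odd coordinates so that $X_u^\flat(p)=0$, and apply Lemma 1.

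**Lemma 2.** *Let $\nu_0,\nu_1$ be odd functions with $(\partial\nu_i/\partial\eta_1)^\flat(p)>0$. Then $\varphi^*\nu_1=\nu_0$ for a canonical transformation $\varphi$ near $p$. If $\nu_1-\nu_0\in I$, then $\varphi$ can be chosen identical on $M$.*

*Proof.* Put $\nu_t=(1-t)\nu_0+t\nu_1$. The function $X_{\nu_t}y^1=\partial\nu_t/\partial\eta_1$ is invertible. Hence the Cauchy problem

$$
X_{\nu_t}Q_t=\nu_1-\nu_0,\qquad Q_t|_{y^1=0}=0
$$

has an odd solution $Q_t=y^1q_t$. Then $\dot\nu_t+X_{Q_t}\nu_t=0$ and $X_{Q_t}^\flat(p)=0$, so the flow of $X_{Q_t}$ gives $\varphi$. If $\nu_1-\nu_0\in I$, restricting the equation to $M$ shows that $q_t\in I$. Thus $Q_t\in I^2$. ∎

The first assertion of Lemma 2 does not involve $M$ and holds for any pair of conjugate coordinates. Apply it on $M$ itself, after a linear change of coordinates. We obtain that an odd function $h$ on $M$ with $X_h^\flat(p)\neq0$ has, in suitable Darboux coordinates, the form

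$$
h=\theta_1\quad(m\ge2),\qquad\qquad h=\pm\theta\quad(m=1). \tag{2.3}
$$

## Section 3. The pull-back of semidensities as an obstruction.

For $k=1$ consider, following [3,4], the operator

$$
Ks=\frac{\partial s}{\partial\eta}\Big|_M,\qquad K\Delta=-\Delta_MK. \tag{3.1}
$$

The second formula is immediate from $\partial_\eta^2=0$. Let $\mathcal J=I^2+\Delta(I^2)$, regarded as a space of germs of semidensities. This space does not depend on the coordinates.

**Lemma 3.** *If $k\ge2$, then $\mathcal J$ contains all semidensities. If $k=1$, then $\mathcal J=\ker K$.*

*Proof.* Modulo $I^2$, every semidensity is a sum of terms $h$, $y^ah$ and $\eta_ah$ with $h=h(\zeta)$. Again modulo $I^2$, we have

$$
\Delta(y^1\eta_1h)\equiv h,\qquad
\Delta(y^ay^1\eta_1h)\equiv(1+\delta_{a1})y^ah,\qquad
\Delta(y^b\eta_b\eta_ah)\equiv\eta_ah\quad(b\ne a),
$$

with no summation over $b$. For $k\ge2$ this covers all the terms. For $k=1$ it covers all except $\eta h$, so $\ker K\subset\mathcal J$. The opposite inclusion follows from $K(I^2)=0$ and (3.1). ∎

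Lemma 3 gives a short proof of the known fact [3,4] that $Ks$ is a semidensity on $M$. The operators $K$ and $\tilde K$ of two adapted charts have the same kernel, so it suffices to compare them on $\eta h(\zeta)$. Modulo $I^2$, write $y\equiv a\tilde y+\alpha\tilde\eta$ and $\eta\equiv\beta\tilde y+b\tilde\eta$. The relations $\{y,y\}=0$ and $\{y,\eta\}=1$ give $\alpha=0$ and $ab=1$. The orientations give $a^\flat>0$. On $M$ the Berezinian of the change of coordinates is $a^2\operatorname{Ber}(\partial\zeta/\partial\tilde\zeta)$. Hence $\tilde K$ takes the value $h\operatorname{Ber}^{1/2}(\partial\zeta/\partial\tilde\zeta)$, as required.

We put $A=K\sqrt{d\mathbf v}$ and $\mu=\nu|_M$, as in (1.1). In adapted coordinates the normalized odd normal field of [1, (5.4)] is $\mathbf\Psi=\sqrt\rho\,\partial_\eta$. Its truncated divergence [1, (5.5)] is $\sqrt\rho\,\partial_\eta\log\rho=2A$. Applying $K$ to $\Delta s=\nu s$, we find

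$$
\Delta_MA=\mu A-B,\qquad B=\mathbf\Psi\nu=\Big(s\frac{\partial\nu}{\partial\eta}\Big)\Big|_M. \tag{3.2}
$$

A related calculation gives a converse to the Theorem of [1]. That theorem concerns the expression $\partial(\hat L,Y)$, the supertrace of $\partial Y/\partial z$ over the image of a projector $\hat L$. It states that this expression is the same in all Darboux coordinates when $(\hat L,Y)$ is an odd normal pair.

**Proposition.** *Let $\hat L$ be a field of symplectoorthogonal projectors onto non-degenerate $(k.k)$-planes, and let $Y$ be a homogeneous vector field. Suppose that $\partial(\hat L,Y)$ is the same in all Darboux coordinates. If $k\ge2$, then $Y=0$. If $k=1$, then $Y$ is a multiple of the odd self-orthogonal vector of the plane.*

*Proof.* Take Darboux coordinates centred at an arbitrary $\Lambda$-point, in which the plane at this point is the $(y,\eta)$-plane. Let $Y_0$ be the constant field equal to $Y$ at the origin. The flow of an odd cubic Hamiltonian $Q$ is tangent to the identity at the origin. It changes the first derivatives of $Y$ there by those of $\pm[Y_0,X_Q]$.

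The divergence of $X_Q$ in the variables $(y,\eta)$ is $2\Delta_\perp Q$. So $\partial(\hat L,Y)$ changes at the rate $\pm2Y_0\Delta_\perp Q$, and invariance forces $Y_0\circ\Delta_\perp=0$. The operators $\partial/\partial z^A\circ\Delta_\perp$ are linearly independent, with the single exception $\partial_\eta\Delta_\perp=0$ for $k=1$. ∎

## Section 4. Congruence in a flat superspace.

For a flat volume form $s=\Delta w$, so $A=-\Delta_MKw$ is exact.

**Theorem 1.** *Let $M_0,M_1$ be non-degenerate supersurfaces of codimension $(k.k)$ in a flat superspace. Let $g\colon M_0\to M_1$ be a germ of an isomorphism of their symplectic structures.*

*a) If $k\ge2$, then $g$ extends to a germ of a volume-preserving canonical transformation of the superspace.*

*b) If $k=1$, such an extension exists if and only if $g^*A_1=A_0$. Every germ of an exact odd semidensity is the semidensity $A$ of some supersurface.*

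Two examples will show how the theorem works.

**Example 1.** Let $k=1$ and $s=1$, and let $v(\zeta)$ be an even function. The flow of $Q=\eta v$ takes the plane $y=\eta=0$, in time $t$, to the graph $y=tv(\zeta)$, $\eta=0$. It preserves the parameters $\zeta$ on these supersurfaces. By (2.1) it pulls $1$ back to $1-t\eta\Delta_Mv$. So the graph

$$
y=v(\zeta),\quad\eta=0\qquad\text{has}\qquad A=-\Delta_Mv. \tag{4.1}
$$

This proves the last assertion of the theorem.

**Example 2.** Regard the same graph as a supersurface of codimension $(2.2)$, by adding a second pair $(y^2,\eta_2)$. In adapted coordinates $s=1+\eta_1A$, and now

$$
s-1=\Delta(y^2\eta_2\eta_1A),\qquad y^2\eta_2\eta_1A\in I^2 .
$$

By Lemma 1 the graph is congruent to a plane. One extra pair of dimensions is enough to remove $A$.

*Proof of Theorem 1.* Choose Darboux coordinates on $M_0$ and $M_1$ that correspond under $g$, extend them to adapted charts, and identify the two charts. We obtain one supersurface $M$ and two exact positive semidensities $s_0,s_1$. We need a canonical transformation $\varphi$, identical on $M$, with $\varphi^*s_1=s_0$. For $k=1$ the condition $Ks_0=Ks_1$ is necessary by Section 3, and we assume it.

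Write $s_1-s_0=\Delta w$ with $w$ odd. We claim that $w$ can be chosen in $\mathcal J$. For $k\ge2$ this is Lemma 3. For $k=1$ we have $\Delta_MKw=-K(s_1-s_0)=0$. Hence $Kw=\Delta_Mv+\tau$, where $\tau=c\,\theta_1\cdots\theta_m$. Replace $w$ by

$$
w+\Delta(\eta v)-\eta\tau .
$$

This leaves $\Delta w$ unchanged, and by (3.1) it makes $Kw=0$. So again $w\in\mathcal J$.

Thus $w=u+\Delta u'$ with $u,u'\in I^2$ and $u$ odd. Then $s_1-s_0=\Delta u$, and Lemma 1 with $\nu=0$ completes the proof. ∎

## Section 5. Invariant densities in a flat superspace.

If $m=k=1$, an exact odd semidensity has the form $A=\alpha(x)\sqrt{D\zeta}$, where $\alpha$ takes odd values in $\Lambda$. Put

$$
W_d=\alpha\,\alpha'\cdots\alpha^{(d-1)}\,(D\zeta)^{d(d+1)/4},\qquad d=0,1,2,\dots \tag{5.1}
$$

In particular $W_0=1$ and $W_1=A$.

**Theorem 2.** *Up to a real factor, the non-zero flat invariant densities are the following.*

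*a) For $k\ge2$, the constant $1$.*

*b) For $k=1$ and $m\ge2$, the constant $1$ and the semidensity $A$.*

*c) For $k=m=1$, the densities $W_d$.*

*None of them has weight 1.*

*Proof.* Let $\Phi$ have weight $\sigma$. We work in an adapted chart.

**a)** By Theorem 1, $\Phi(s)=\Phi(1)$ for every exact positive $s$, and $\Phi(1)$ is invariant under all canonical transformations of $M$. By (I2) it has real coefficients. Invariance under even and odd translations makes it constant. The dilation

$$
(x^1,\theta_1)\mapsto(\lambda x^1,\theta_1/\lambda),\qquad\lambda>0, \tag{5.2}
$$

has Berezinian $\lambda^2$. So the constant is zero unless $\sigma=0$.

Now let $k=1$. For an exact odd $A$, the semidensity $1+\eta A$ is exact and positive, and its pull-back is $A$. Put $F(A)=\Phi(1+\eta A)$. Theorem 1 gives $\Phi(s)=F(Ks)$ for every exact positive $s$. It follows that $F$ commutes with the canonical transformations of $M$. It also inherits (I2) and (I3).

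**b)** Suppose first that $(\partial A/\partial\theta_i)^\flat(p)\ne0$ for some $i$. We show that $A$ can be reduced to $\theta_1\sqrt{D\zeta}$.

Apply (2.3) to the coefficient of $A$. In the new coordinates $A=\theta_1f\sqrt{D\zeta}$, where $f$ is even, has positive body, and may be taken independent of $\theta_1$. Let $\Delta''$ be the Laplacian in the variables $x^i,\theta_i$ with $i\ge2$. Then

$$
0=\Delta_MA=\frac{\partial f}{\partial x^1}-\theta_1\Delta''f .
$$

So $f$ depends on these variables only and is closed. Since $A$ is exact, the coefficient of $\theta_2\cdots\theta_m$ in $f$ vanishes, and $f$ is exact. By the remark after Lemma 1, a canonical transformation of these $m-1\ge1$ pairs makes $f=1$.

The semidensity $\theta_1\sqrt{D\zeta}$ is preserved by translations of all coordinates except $\theta_1$. Therefore

$$
F(\theta_1\sqrt{D\zeta})=(a+b\theta_1)(D\zeta)^\sigma,\qquad a,b\in\mathbb R .
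$$

It is also preserved by (5.2), which multiplies $a$ by $\lambda^{2\sigma}$ and $b$ by $\lambda^{2\sigma-1}$. Hence $F(A)=a$ if $\sigma=0$, $F(A)=bA$ if $\sigma=\frac12$, and $F(A)=0$ otherwise.

For a general $A$ consider $A+t\theta_1$. It is exact, because $\theta_1=\Delta_M(x^2\theta_2\theta_1)$. For small $t\neq0$ it satisfies the assumption made above. By (I3), the formula for $F(A)$ holds at $p$ in the limit $t\to0$. Since $p$ is arbitrary, b) follows.

**c)** The canonical transformations of $M^{1.1}$ are

$$
(x,\theta)\mapsto\big(f(x),\ \theta/f'(x)+\beta(x)\big),
$$

see [1, (3.17)]. Their Berezinian is $f'^2$, and they replace $\alpha$ by $(\alpha\circ f)f'$. So $\alpha^{(j)}$ is multiplied by $f'^{\,j+1}$, up to terms containing lower derivatives of $\alpha$. These terms drop out of (5.1), since odd elements square to zero. Thus $W_d$ is invariant.

Conversely, translations of $\theta$ preserve $A$, so the coefficient of $F(A)$ is a function $F_\alpha(x)$. We first show that $F_\alpha(0)$ depends on a finite jet of $\alpha$. Put $\alpha_t(x)=t\alpha(tx)$, so that $F_{\alpha_t}(0)=t^{2\sigma}F_\alpha(0)$ for $t>0$. Let $\tilde\alpha=\alpha+x^N\gamma(x)$. Apply (I3) to the family $\alpha_t+\tau x^N\gamma(tx)$ and put $\tau=t^{N+1}$. We get

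$$
t^{2\sigma}\big(F_{\tilde\alpha}(0)-F_\alpha(0)\big)=O(t^{N+1}),\qquad t\to+0 .
$$

For $N+1>2\sigma$ this gives $F_{\tilde\alpha}(0)=F_\alpha(0)$.

Write the Taylor series of $\alpha$ as $\sum_{j\ge1}a_jx^{j-1}$. By (I2), $F_\alpha(0)$ is a real polynomial $P$ in finitely many of the odd variables $a_j$. For $r\geq1$ define even derivations by

$$
e^-_ra_j=j\,a_{j-r},\qquad e^+_ra_j=j\,a_{j+r},
$$

where $a_j=0$ for $j\le0$. The vector field $x^{r+1}\partial_x$ acts on the $a_j$ as $e_r^-$, and its flow satisfies $f(0)=0$, $f'(0)=1$. So $e^-_rP=0$ for all $r\geq 1$. Therefore $HP=0$, where $H=\sum_{r\ge1}e^+_re^-_r$.

Apply $H$ to a monomial $a_{j_1}\cdots a_{j_d}$. When both derivations act on the same factor $a_j$, the monomial is multiplied by

$$
\sum_{r<j}j(j-r)=\tfrac12j^2(j-1).
$$

When they act on two different factors $a_i,a_j$, these are replaced by $ij\sum a_{i'}a_{j'}$. The sum runs over all positive $i',j'$ with $i'+j'=i+j$, except $(i',j')=(i,j)$. The sum without this exception is zero by anticommutativity, so the monomial is multiplied by $-ij$. Hence every monomial is an eigenvector of $H$, with eigenvalue

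$$
\tfrac12\Big(\sum_lj_l^3-\Big(\sum_lj_l\Big)^2\Big). \tag{5.3}
$$

Adjoin a new largest index $N$ to a set of distinct positive indices with sum $S$. The bracket in (5.3) increases by $N(N^2-N-2S)$. This is non-negative, and it is zero only if the set was $\{1,\dots,N-1\}$. By induction, (5.3) vanishes only for the sets $\{1,\dots,d\}$.

So $P$ is a combination of the monomials $a_1\cdots a_d$. The dilations $\alpha\mapsto\alpha_t$ require $d(d+1)/2=2\sigma$, and translations in $x$ then show that $F$ is a multiple of $W_d$. Finally, $d(d+1)/4$ is never equal to 1. ∎

The problem on the line that arises in c) is a special case of the problem of invariant skew-symmetric operators, studied by Feigin and Fuchs [10]. The Wronskians (5.1) are the basic examples in their theory. We included a direct argument to keep the paper self-contained.

## Section 6. Arbitrary volume forms.

Call $p$ a *transversal point* if $(\partial\nu/\partial\eta_a)^\flat(p)\ne0$ for some $a$. This means that the field $X_\nu$, which is the modular field of [7] up to sign, is not tangent to $M$ at $p$.

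**Theorem 3.** *Let $s_0,s_1$ be positive semidensities with the same function $\mu$ on $M$, and let $p$ be transversal for both. Assume one of the following conditions:*

- *$k\ge3$;*
- *$k=2$ and $X_\mu^\flat(p)\ne0$;*
- *$k=1$ and $Ks_0=Ks_1$.*

*Then $\varphi^*s_1=s_0$ for a canonical transformation $\varphi$ near $p$ that is identical on $M$.*

*Proof.* We first arrange that $(\partial\nu/\partial\eta_1)^\flat(p)>0$ for both semidensities. For $k\ge2$ we apply to each of them a linear canonical transformation of $(y,\eta)$. For $k=1$ the sign of this number is the same for $s_0$ and $s_1$, by (3.2). If it is negative, we conjugate the whole problem by the reflection $(y,\eta)\mapsto(-y,-\eta)$.

By Lemma 2 we may now assume that both semidensities have

$$
\nu=\mu(\zeta)+\eta_1 .
$$

For $k=1$ this reduction does not change $Ks_i$. Put $\mathcal D=\Delta-\nu$ and $r=s_1-s_0$. Then $\mathcal Dr=0$. By Lemma 1 it is enough to find an odd $u\in I^2$ with $\mathcal Du=r$.

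Let $\Delta'$ be the Laplacian in all variables except $y^1,\eta_1$, and put $\mathcal D'=\Delta'-\mu$. For $f_0,f_1$ independent of $\eta_1$ we have

$$
\mathcal D(f_0+\eta_1f_1)=\Big(\mathcal D'f_0+\frac{\partial f_1}{\partial y^1}\Big)-\eta_1(f_0+\mathcal D'f_1),
\qquad
\mathcal D^2=-\Big(\frac{\partial}{\partial y^1}+\mathcal L_\mu\Big). \tag{6.1}
$$

Here $\mathcal L_\mu$ acts on the variables $\zeta$ only.

Suppose that $f=f_0+\eta_1f_1$ satisfies $\mathcal Df=0$. Then $f_0=-\mathcal D'f_1$, and $f_1$ satisfies the transport equation $\mathcal D^2f_1=0$. So $f$ is determined by

$$
\kappa(f)=f_1|_{y^1=0}.
$$

For $k=1$ we have $\kappa=K$. Hence $r=0$, and this case is proved.

Let $k\ge2$. Consider functions independent of $y^1,\eta_1$, and let $I'$ be the ideal in them generated by $y^a,\eta_a$ with $a\ge2$. We claim that

$$
I'^2+\mathcal D'(I')\quad\text{contains all such functions.} \tag{6.2}
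$$

On $I'^2$ the operators $\mathcal D'$ and $\Delta'$ agree modulo $I'^2$. So for $k\ge3$ the claim is Lemma 3 in codimension $(k-1.k-1)$. For $k=2$, Lemma 3 leaves only the terms $\eta_2h(\zeta)$, and

$$
\mathcal D'(\eta_2h)=-\eta_2(\Delta_M-\mu)h .
$$

The operator $\Delta_M-\mu$ is surjective on germs. Indeed, its square $-\mathcal L_\mu$ is a first order operator whose vector field has non-zero body at $p$. This proves (6.2).

Choose an odd $u_0\in I'^2$ and an even $u_1\in I'$ with $u_0+\mathcal D'u_1=-\kappa(r)$. Let $u$ solve the transport equation

$$
\mathcal D^2u=0,\qquad u|_{y^1=0}=u_0+\eta_1u_1 .
$$

The initial value lies in the ideal generated by products of two of the variables $y^2,\dots,y^k,\eta_1,\dots,\eta_k$. These variables enter the equation only as parameters, so $u$ lies in the ideal generated by the same products. Thus $u\in I^2$.

Now $\mathcal Du$ is annihilated by $\mathcal D$, and (6.1) gives $\kappa(\mathcal Du)=\kappa(r)$. Therefore $\mathcal Du=r$. ∎

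By an *intrinsic invariant* of a collection of fields on an odd symplectic supermanifold $M$ we mean a rule that assigns a density to these fields and satisfies (I1)–(I3), with no reference to an embedding.

**Theorem 4.** *The invariant densities defined for all volume forms are the following, where $a,b\in\mathbb R$.*

*a) For $k\ge2$ and $m\ge2$, the functions $a+b\mu$, of weight $0$.*

*b) For $k\ge2$ and $m=1$, the densities $(a+b\mu)(\partial\mu/\partial\theta)^j$, of weight $-j/2$, for $j=0,1,2,\dots$*

*c) For $k=1$, the densities $F(A,\mu)$, where $F$ is an intrinsic invariant of an odd semidensity and an odd function. Every pair $(A,\mu)$ occurs locally, so $F$ is uniquely determined.*

*Proof.* By the *data* of $s$ we mean $\mu$ if $k\ge2$, and $(A,\mu)$ if $k=1$. We first show that $\Phi(s_0)=\Phi(s_1)$ whenever $s_0$ and $s_1$ have the same data. Under the hypotheses of Theorem 3 this follows from (I1). Two perturbations reduce the general case to that one.

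If $k=2$ and $X_\mu^\flat(p)=0$, add $t\,y^1\eta_1\theta_1\,(s_i|_M)$ to $s_i$. This replaces $\mu$ by $\mu+t\theta_1$ for both $i$.

Next, for any $k$, add to both semidensities the term

$$
\tau\,y^1\eta_1\eta_2\quad(k\ge2),\qquad\qquad\tau\,\eta\,x^1\theta_1\quad(k=1).
$$

This adds $\tau\eta_2$, respectively $-\tau\eta$, to $\Delta s_i$. The data of the two semidensities remain equal, and $\mu$ does not change. For small $\tau\ne0$ the point $p$ is transversal for both.

The values of $\Phi$ at $p$ therefore agree after the perturbations. Let $\tau\to0$ and then $t\to0$, and use (I3). We obtain $\Phi(s_0)=\Phi(s_1)$ at $p$, and hence everywhere.

Arbitrary data are realized by the semidensities

$$
s=1+y^1\eta_1\mu\quad(k\ge2),\qquad\qquad s=1+\eta A+y\eta\mu\quad(k=1). \tag{6.3}
$$

Let $F$ be the value of $\Phi$ on (6.3). Then $\Phi(s)$ is $F$ applied to the data of $s$. Canonical transformations of $M$ extend to the adapted chart, so $F$ satisfies (I1). Properties (I2) and (I3) are clear from (6.3). Conversely, every intrinsic invariant of the data is an invariant density. This proves c), and it reduces a) and b) to the intrinsic invariants $F(\mu)$ of one odd function.

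Let $m\ge2$. Translations of all coordinates except $\theta_1$ preserve the function $\theta_1$. Hence $F(\theta_1)=(a+b\theta_1)(D\zeta)^\sigma$. The dilation of the pair $(x^2,\theta_2)$ also preserves $\theta_1$, so $\sigma=0$ or $a=b=0$. By (2.3), $F(\mu)=a+b\mu$ wherever $X^\flat_\mu\ne0$. The family $\mu+t\theta_1$ and (I3) extend this equality to all points. This proves a).

Let $m=1$. The derivative $\partial_\theta\mu$ is a density of weight $-\frac12$, so the expressions in b) are invariant. Conversely, (2.3) and translations in $x$ give

$$
F(\mu)=(a_\pm+b_\pm\mu)\,|\partial_\theta\mu|^{-2\sigma}
$$

wherever $(\partial_\theta\mu)^\flat\neq0$. The subscript is the sign of this body.

Take $\mu=\gamma+t\theta$, where $\gamma$ is a generator of $\Lambda$, and consider the coefficients of $1$ and $\gamma$ in $F(\mu)$. By (I3), the functions $a_{\operatorname{sign}t}|t|^{-2\sigma}$ and $b_{\operatorname{sign}t}|t|^{-2\sigma}$ extend smoothly to $t=0$. Unless both vanish, $j=-2\sigma$ is a non-negative integer and they are equal to $at^j$ and $bt^j$. The family $\mu+t\theta$ extends the resulting formula to all points. This proves b). ∎

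## Section 7. Discussions.

In [1] the semidensity $A$ was compared with the mean curvature of a Euclidean hypersurface. Theorem 1 shows that it does more. In Bonnet's theorem a hypersurface is determined by its metric and its whole second quadratic form, subject to the Gauss–Codazzi equations. In a flat odd symplectic superspace the single semidensity $A$ takes the place of the second quadratic form, and exactness is the only constraint. Every non-degenerate supersurface of codimension $(1.1)$ is locally congruent to a graph (4.1).

It was observed in [1] that coordinate planes satisfy $A\equiv0$, the analogue of the minimal surface equation. By Theorem 1, in a flat superspace they are locally its only solutions, up to congruence. By Theorem 2 there is also no invariant density that could serve as an area element.

The special role of codimension $(1.1)$ has a simple source. The operator $K$ is the Berezin integral over $\eta$ at $y=0$, a fibre integral of the kind reviewed in [9]. It annihilates $I^2$ because, for $k=1$, every element of $I^2$ is divisible by $y$. For $k\ge2$ the element $\eta_1\cdots\eta_k$ of $I^2$ survives the corresponding integration. The Proposition shows that the formula of [1] does not extend to this case. Theorems 2 and 4 show that no other construction gives an invariant semidensity there.

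For non-flat volume forms and $k=1$, integral invariants do exist. Those of [3,4] are, up to sign, $(\Delta_MA)^2$ and $A\,\Delta_MA$, in agreement with Theorem 4c. There is also one of rank 1. The semidensity $B=\mathbf\Psi\nu$ in (3.2) contains only first derivatives of the parametrization, although it contains third derivatives of $\rho$. Its square has weight 1 and is invertible at transversal points. So the absence of invariants of rank 1 is a feature of flat volume forms.

All our results are local and concern non-degenerate supersurfaces. Theorem 4 classifies rules defined for all volume forms at once, and a particular non-flat volume form may admit further invariants of its own. Part c) of that theorem removes the ambient space from the problem, but it does not list generators for the intrinsic invariants of $(A,\mu)$.
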